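\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{tma}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{pro}{Proposition}

\newcommand{\dhh}{\mathsf{d_h}}
\newcommand{\dvv}{\mathsf{d_v}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{When observable currents separate solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Observable currents are gauge invariant conserved currents defined on open subsets of the infinite jet bundle. D\'\i az-Mar\'\i n and Zapata showed that they separate solutions on domains foliated by closed Cauchy surfaces, assuming that every variation of a solution extends to a locally Hamiltonian vector field. They conjectured that separation also holds on general domains. We treat both problems without that assumption.
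For closed Cauchy surfaces and an arbitrary regular first order Lagrangian for one scalar field in $n\geq 3$ dimensions, we prove that observable currents detect all variations of solutions if and only if the field equation is linearizable by a point transformation. The proof shows that, throughout this quasilinear class, a single symmetry of order greater than one forces linearizability.
When hypersurfaces may end on the boundary, interactions are no obstacle. We prove an infinitesimal form of the conjecture for every first order Lagrangian, and a global form for Yang--Mills--Higgs fields and vacuum gravity on large classes of domains.
For a self-interacting scalar field in a cylinder of radius $R$ and duration $T$, observables on the leaves separate solutions when $T\geq 2R$, and this threshold is sharp.
\end{abstract}

\section{Motivation}

A conserved current $F$ in the jet bundle assigns to a solution $\phi$ and a hypersurface $\Sigma$ the number
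\[
f_\Sigma[\phi]=\int_\Sigma j\phi^\ast F ,
\]
which does not change when $\Sigma$ is deformed with its boundary fixed. One would like these numbers to determine the solution up to gauge. The currents of traditional multisymplectic geometry are too few for this in nonlinear theories \cite{Kij,Hel}. D\'\i az-Mar\'\i n and Zapata \cite{DZ} enlarged the class by allowing derivatives of any order, and by asking only that $F$ be defined near the solution of interest. They called the gauge invariant members of this class \emph{observable currents}.

Their separation theorem \cite[Section 6]{DZ} concerns domains foliated by Cauchy surfaces without boundary. It rests on an assumption: every variation of a solution is the value of a locally Hamiltonian vector field defined in the jet near that solution. For other domains separation is left as a conjecture. The purpose of this article is to find out when separation actually takes place.

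For closed Cauchy surfaces we give a necessary and sufficient condition, valid for every regular first order Lagrangian of one scalar field in $n\geq3$ dimensions. In Section \ref{FreeSec} we extract from the second derivative of the field equation an obstruction, which vanishes exactly where a point transformation makes the equation linear. In Section \ref{SymSec} we show that where the obstruction is present all symmetries have order at most one, and that they are too few to induce all variations. The resulting criterion is Theorem \ref{Closed} in Section \ref{ClosedSec}. In particular, for these theories the assumption of \cite{DZ} amounts to linearizability.

In Section \ref{BdrySec} we turn to hypersurfaces that end on the boundary of the domain. There we prove the conjecture of \cite{DZ} in infinitesimal form for every first order Lagrangian. We prove it in global form for Yang--Mills--Higgs theory and for vacuum gravity, under explicit hypotheses on the domain. Section \ref{Ex} gives examples, including one in which the two regimes meet at a sharp threshold.

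The absence of higher symmetries is known for several families of equations. The closest result is Meshkov's \cite{Mesh}. For Lagrangians $\frac12h_{ab}(\varphi)\partial_\nu\varphi^a\partial^\nu\varphi^b-V(\varphi)$ in more than two dimensions, he showed that higher symmetries require a linear subsystem that can be split off by a change of field variables. Bryant, Griffiths and Grossman \cite{BGG} treat the nonlinear Poisson equation. There are also classifications for the Einstein equations \cite{AT}, the Yang--Mills equations \cite{Poh} and, recently, the Euler equations \cite{Shev}. Each of these works starts from a specified form of the equation. Here $L(x,u,\partial u)$ is arbitrary, so the light cone may depend on the field and its gradient, and the linearizing transformation may mix the field with the spacetime coordinates. We do not know of an earlier result in this generality. On the other hand we treat a single field, so Meshkov's theorem for several fields is not a special case of ours. The classical linearization criterion \cite{KB} starts from an infinite family of symmetries, while we need only one.

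Two ideas in the proofs are borrowed. That an extra conserved quantity constrains the interaction on resonant momenta is the mechanism of Coleman and Mandula \cite{CM} and of Zakharov and Schulman \cite{ZS}. Removing quadratic terms by a bilinear correction is the method of normal forms \cite{Sha}. We apply both at every point of the prolonged equation, instead of around a vacuum.

In later work Zapata \cite{Zap} obtains separation by admitting non-local currents. He also states the principle that the derivatives of the field along the boundary determine it in the interior, and Section \ref{BdrySec} builds on that principle. He concludes that observables given by integrals over codimension two surfaces do not suffice for separation. We show that in the cases treated here they do suffice, provided that all such surfaces in the boundary are used.

\section{General framework}

\subsection{Observable currents}

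Fields are smooth sections of a bundle $Y\to M$ over an oriented manifold of dimension $n\geq3$. The domain $U\subset M$ is compact, is the closure of its interior, and has piecewise smooth boundary. The Lagrangian $L$ is of first order, $\E\subset JY$ is the infinite prolongation of its field equation, and $\Omega_L$ is its pre-multisymplectic form. A \emph{variation} of a solution $\phi$ is a solution of the linearized equation. We write $\omega_\Sigma(v,w)$ for the integral over $\Sigma$ of $\Omega_L$ evaluated on two variations.

As usual in the variational bicomplex, forms on open subsets of $JY$ are locally of finite order. Near the compact set $j\phi(U)$ such a form has finite order, but no bound on the order is imposed.

\begin{dfn}[Gauge vector fields and observable currents \cite{DZ}]
An evolutionary vector field $X$ solving the linearized equation is \emph{gauge} if, on $\E$, (1) $\iota_{jX}\Omega_L$ is horizontally exact and (2) $jX$ vanishes over $\partial U$.\footnote{Identities between forms of positive vertical degree are tested on all solutions of the linearized equation. In \cite{DZ} these are modeled by a space $\mathfrak F_U$ of evolutionary vector fields.}
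An \emph{observable current} is a horizontal $(n-1)$-form $F$ on an open subset of $JY$ such that, on $\E$, $\dhh F=0$ and $\mathscr L_{jX}F$ is horizontally exact for every gauge $X$. It is \emph{Hamiltonian} if on $\E$
\[
\dvv F=-\iota_{jV}\Omega_L+\dhh\sigma^F
\]
for some $V$ and some $\sigma^F$ such that $\dvv\sigma^F$ agrees over $\partial U$ with a horizontally closed form. Its \emph{observables} are the functions $f_\Sigma$ with $\partial\Sigma\subset\partial U$. When only closed Cauchy surfaces are used, the conditions over $\partial U$ are dropped.
\end{dfn}

We say that an observable \emph{detects} a variation $v$ of $\phi$ if it is defined near $\phi$ and $df_\Sigma(v)\neq0$. This is the property established, conditionally, in the proof of the separation theorem of \cite{DZ}.

\subsection{Scalar fields}

In Sections \ref{FreeSec}--\ref{ClosedSec} the field is one real scalar and $L=L(x,u,p)$, where $p_\mu=u_\mu$. We work on an open subset of $J^1Y$ where $L$ is \emph{regular}, meaning that $h^{\mu\nu}=\partial^2L/\partial p_\mu\partial p_\nu$ is nondegenerate. The field equation is
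\[
G:=D_\mu\frac{\partial L}{\partial p_\mu}-\frac{\partial L}{\partial u}=h^{\mu\nu}u_{\mu\nu}+\text{(a function of $x,u,p$)}=0 .
\]
In invariant formulas $G$ is regarded as an $n$-form. Its first derivative with respect to the field is a formally self-adjoint operator $P$, with symbol $q(\xi)=h(\xi,\xi)$. Its second derivative is a symmetric bilinear operator $G_2$.

Choose coordinates with $h^{00}\neq0$, so that the equation can be solved for $u_{00}$. The derivatives $u_I$ in which the index $0$ occurs at most once are called \emph{internal}. Together with $x$ they are coordinates on $\E$. A point of $\E$ is the same as a formal power series solution $\phi$. A \emph{family} is a formal solution $\Phi$ that depends on additional formal parameters $r,s,t,\dots$. Its internal derivatives can be prescribed freely, and they determine it. In particular, any formal solutions of $Pv=0$ occur as the first derivatives $\Phi_r,\Phi_s,\dots$ of a family through $\phi$. Every family satisfies
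\begin{equation}\label{second}
P\Phi_{st}+G_2(\Phi_s,\Phi_t)=0 .
\end{equation}

A \emph{symmetry} is a function $Q$ on an open subset of $\E$ with $PQ=0$, where $P$ acts by total derivatives. The locally Hamiltonian vector fields of \cite{DZ} are symmetries. The following standard fact \cite{Olv} is proved in the appendix for locally defined currents.

\begin{lma}\label{Char}
Let $F$ be a conserved current defined near $j\phi(U)$. After subtracting a current that vanishes on $\E$ we have $\dhh F=QG$, where $Q$ restricts to a symmetry, and $F$ is a Noether current. The linearization $F_1$ of $F$ at $\phi$ satisfies
\begin{equation}\label{lin}
d(F_1u)=Q(\phi)\,Pu\qquad\text{for every function $u$ on $U$.}
\end{equation}
\end{lma}

\section{Free and interacting points}\label{FreeSec}

An $r$-linear operator on an open set $O\subset\E$ is a finite sum
\[
B(v_1,\dots,v_r)=\sum B^{I_1\dots I_r}\,\partial_{I_1}v_1\cdots\partial_{I_r}v_r
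\]
whose coefficients are functions on $O$. Its order is the largest value of $|I_1|+\dots+|I_r|$ that occurs. Its symbol $\sigma_B(\xi_1,\dots,\xi_r)$ is the polynomial formed from the terms of that order.

We write $B\approx B'$ if the two operators agree on formal solutions of $Pv_i=0$ at all points of $O$. By eliminating $\partial_0^2v_i$, every $B$ is equivalent to a unique \emph{reduced} operator, which contains only internal derivatives. An operator $B\approx0$ is therefore a sum of terms each containing a factor $\partial_I(Pv_i)$. Such relations may be differentiated and applied to families.

Let $\N=\{\xi\in\mathbb C^n:q(\xi)=0\}$ be the complex null cone at a point of $O$. Reduction does not raise the order, either in total or in one argument, and it does not change the values on $\N^r$ of the top degree part. Since $n\geq3$, the polynomial $q$ is irreducible, so $\N$ and $\N^r$ are irreducible varieties. This is where dimension two is different. A nonzero reduced symbol cannot vanish identically on $\N^r$, because it is affine in each $\xi_{i0}$ while $q$ generically has two distinct roots in that variable.

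\begin{lma}\label{Inj}
Let $r\geq2$ and let $B\neq 0$ be a reduced $r$-linear operator of order $d$. Then the reduced form of $PB$ has order $d+2$, and its symbol on $\N^r$ is $q(\xi_1+\dots+\xi_r)\,\sigma_B$. In particular, $PB\approx0$ implies $B\approx0$ for any $r$-linear $B$.
\end{lma}

\begin{proof}
The displayed product is the part of degree $d+2$ of $PB$. On $\N^r$ its first factor equals $2\sum_{i<j}h(\xi_i,\xi_j)$, which is not identically zero because $\N$ spans $\mathbb C^n$. At a point where $\sigma_B\neq0$, irreducibility shows that the product is not identically zero.
\end{proof}

\begin{dfn}[Free and interacting points]
A point of $\E$ is \emph{free} if near it there is a bilinear operator $\Gamma$ with $G_2+P\Gamma\approx0$.

It is \emph{interacting} if near it there is a symmetric $\Gamma$ of order at most one with the following property. The reduced form $C$ of $G_2+P\Gamma$ has order at most two in each argument, and at the point in question
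\begin{equation}\label{coll}
\sigma_C(\xi,\tau\xi)\neq0\qquad\text{for some }\xi\in\N,\ \tau\in\mathbb C .
\end{equation}
We call $C$ the \emph{vertex} and denote its order by $c\leq 3$.
\end{dfn}

Both conditions are open. The proof of the next lemma is an algorithm for deciding between them.

\begin{lma}\label{Alt}
No point is both free and interacting, and every point that is not free is a limit of interacting points. On the free set $\Gamma$ is unique and has the form
\begin{equation}\label{Gam}
\Gamma(v,w)=l^\mu\partial_\mu(vw)+\kappa\,vw,\qquad l=l(x,u,p).
\end{equation}
\end{lma}

\begin{proof}
At a point of both kinds we would have $C\approx P(\Gamma-\Gamma')$. By Lemma \ref{Inj}, $\sigma_C$ would then vanish on $\N^2$ wherever $q(\xi+\eta)=0$, contrary to (\ref{coll}). Uniqueness of $\Gamma$ also follows from Lemma \ref{Inj}.

It remains to show that on a coordinate open set $O$ without interacting points there is a $\Gamma$ of the form (\ref{Gam}) with $C=0$. We start with $\Gamma=0$ and lower the order of $C$ step by step. At each step the top degree part of $C$ vanishes at $(\xi,\tau\xi)$, for all $\xi\in\N$ and all $\tau$, throughout $O$.

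The part of degree three of $G_2$ is $a(\xi,\xi,\eta)+a(\eta,\eta,\xi)$, where $a=\partial^3L/\partial p^3$. So $a(\xi,\xi,\xi)$ vanishes on $\N$, and
\begin{equation}\label{cubic}
a(\xi,\xi,\xi)=-3\,q(\xi)\,l(\xi)
\end{equation}
for a linear form $l$ depending smoothly on $(x,u,p)$. Polarizing, we see that on $\N^2$ the part of degree three equals $-q(\xi+\eta)(l(\xi)+l(\eta))$. It is cancelled by taking $\Gamma=l^\mu\partial_\mu(vw)$.

By symmetry, the part of degree two is now $e(\xi)+e(\eta)+e'(\xi,\eta)$, with $e$ quadratic and $e'$ symmetric bilinear. Setting $\eta=\tau\xi$ shows that $e(\xi)$ and $e'(\xi,\xi)$ vanish on $\N$. Hence $e'=-2\kappa h$ for some function $\kappa$, and this part is cancelled by adding $\kappa vw$ to $\Gamma$.

The part of degree one is then $e(\xi)+e(\eta)$, with $e$ linear and zero on $\N$, so it vanishes. Finally the part of degree zero vanishes by hypothesis.
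\end{proof}

\begin{pro}[Linearization]\label{Lin}
A point of $\E$ is free if and only if a point transformation makes the field equation linear, possibly inhomogeneous, near it. If $\phi$ is a solution all of whose jets are free, a single transformation does this in a neighborhood of its graph and sends $\phi$ to $0$.
\end{pro}

\begin{proof}
By (\ref{second}), freeness says that $\Phi_{st}-\Gamma(\Phi_s,\Phi_t)$ solves the linearized equation for every family. Consider a point transformation $x=x(X,\tilde u)$, $u=u(X,\tilde u)$. It takes regular first order Lagrangians to regular first order Lagrangians. Put $\lambda=u_{\tilde u}-p\cdot x_{\tilde u}\neq0$ and define $b$ by $x_{\tilde u}=-\lambda b$.

Corresponding families satisfy $u(X,\tilde\Phi)=\Phi(x(X,\tilde\Phi))$. We differentiate this at fixed $X$, noting that the $t$-derivative then acts on functions of $x$ as $\partial_t-\Phi_t\,b\cdot\partial$. The result is
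\begin{equation}\label{trans}
\lambda\tilde\Phi_s=\Phi_s,\qquad
\lambda\tilde\Phi_{st}=\Phi_{st}-b\cdot\partial(\Phi_s\Phi_t)+\mu\,\Phi_s\Phi_t ,
\end{equation}
with $\mu$ a function on $J^2Y$. So freeness is invariant under point transformations. Linear equations are free, with $\Gamma=0$, and this proves one implication.

Conversely, work on the free set and put $\nabla_sZ=\partial_sZ-\Gamma(\Phi_s,Z)$. If $Z$ solves the linearized equation along the family, then so does $\nabla_sZ$, because $P\partial_sZ=-G_2(\Phi_s,Z)=P\Gamma(\Phi_s,Z)$. The curvature
\[
[\nabla_r,\nabla_s]Z=\mathcal R(v,w,Z),\qquad v=\Phi_r,\quad w=\Phi_s,
\]
is a trilinear operator. Taking $Z=\Phi_t$ gives $P\mathcal R\approx0$. By Lemma \ref{Inj}, $\mathcal R\approx0$.

By (\ref{Gam}), $\nabla_r$ is the vector field $\partial_r-v\,l\cdot\partial$ plus a term of order zero. Thus $\mathcal R$ is of first order in $Z$, and the coefficient of $\partial_\mu Z$ is
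\[
\Big(\frac{\partial l^\mu}{\partial p_\nu}+l^\mu l^\nu\Big)(v\,\partial_\nu w-w\,\partial_\nu v).
\]
The first jets of $v,w,Z$ are arbitrary, so
\begin{equation}\label{ric}
\frac{\partial l^\mu}{\partial p_\nu}=-l^\mu l^\nu .
\end{equation}
Consider the vector $\mathsf y=-l^\mu\partial_\mu+(1-l\cdot p)\partial_u$, tangent to $Y$. Equation (\ref{ric}) gives $\partial\mathsf y/\partial p_\nu=-l^\nu\mathsf y$, so the line spanned by $\mathsf y$ is locally independent of $p$. We obtain a line field on an open subset of $Y$. It is transverse to the graph, since $(du-p\cdot dx)(\mathsf y)=1$.

Choose coordinates $(X,\tilde u)$ in which $X$ is constant along this line field and the graph is $\tilde u=0$. Then $b=l$ in (\ref{trans}), so the new operator is $\tilde\Gamma=\tilde\kappa\,vw$. Its curvature is $(v\,\tilde\kappa_1w-w\,\tilde\kappa_1v)Z$, where $\tilde\kappa_1$ is the linearization of $\tilde\kappa$ in internal coordinates. Taking $v=0$ and $w=1$ at the base point, we find that $\tilde\kappa$ depends only on $(X,\tilde u)$.

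Now define $\hat u(X,\tilde u)$ by $\hat u_{\tilde u\tilde u}=-\tilde\kappa\,\hat u_{\tilde u}$, with $\hat u=0$ and $\hat u_{\tilde u}=1$ at $\tilde u=0$. Then $\hat\Phi_{st}=\hat u_{\tilde u}(\tilde\Phi_{st}-\tilde\kappa\tilde\Phi_s\tilde\Phi_t)$, so $\hat\Gamma=0$. If the equation is written as $\hat u_{00}=\mathsf f$, this says that all second derivatives of $\mathsf f$ with respect to the internal derivatives vanish. Hence $\mathsf f$ is affine in them, and it is linear if $\hat u=0$ is a solution.

Since $\Gamma$ is unique, the line field and $\tilde\kappa$ agree on overlaps. So the construction is global along the graph of $\phi$.
\end{proof}

\section{Symmetries at interacting points}\label{SymSec}

Nothing in this section depends on the signature of $h$. We write $Q_1$ and $Q_2$ for the first and second derivatives of a symmetry $Q$ with respect to the field, computed in internal coordinates. They are reduced operators.

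\begin{tma}[Higher symmetries force linearity]\label{NoHigher}
Let $L$ be a regular first order scalar Lagrangian in $n\geq3$ dimensions, and let $Q$ be a locally defined symmetry of any order. Suppose that at some point of $\E$ we have $\partial Q/\partial u_I\neq0$ for an internal derivative with $|I|\geq2$. Then the field equation is linearizable by a point transformation near that point.
\end{tma}

\begin{proof}
By Lemma \ref{Alt}, Proposition \ref{Lin} and continuity, it is enough to show that $Q_1$ has order at most one on a small open set $O$ of interacting points. Suppose that its order is $N\geq2$, and let $\sigma$ be its symbol.

Differentiating $PQ=0$ along a family shows that $PQ_1+G_2(Q,\cdot)\approx0$. Hence
\begin{equation}\label{Qtilde}
PQ_1+G_2(Q,\cdot)=\tilde QP
\end{equation}
for a linear operator $\tilde Q$. Since $G_2(Q,\cdot)$ has order at most two, $\tilde Q$ has order $N$ and the same symbol $\sigma$.

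For a family $\Phi$ put $v=\Phi_s$, $w=\Phi_t$ and $\zeta=\Phi_{st}-\Gamma(v,w)$. By (\ref{second}),
\begin{equation}\label{zeta}
P\zeta+C(v,w)=0 .
\end{equation}
The series $\Phi+\epsilon Q(\Phi)$ solves the field equation modulo $\epsilon^2$, so it also satisfies (\ref{zeta}) modulo $\epsilon^2$. Let $\delta$ denote the $\epsilon$-derivative at $\epsilon=0$. Then
\[
\delta v=Q_1v,\qquad \delta w=Q_1w,\qquad \delta\zeta=Q_1\zeta+B(v,w),
\]
where $B(v,w)=Q_2(v,w)+Q_1\Gamma(v,w)-\delta[\Gamma(v,w)]$ is a bilinear operator. By (\ref{Qtilde}) and (\ref{zeta}),
\[
\delta(P\zeta)=G_2(Q,\zeta)+PQ_1\zeta+PB(v,w)=-\tilde QC(v,w)+PB(v,w).
\]
Applying $\delta$ to (\ref{zeta}) therefore gives
\begin{equation}\label{key}
C(Q_1v,w)+C(v,Q_1w)-\tilde QC(v,w)+(\delta C)(v,w)\approx-PB(v,w).
\end{equation}
Here $\delta C$ is obtained by differentiating the coefficients of $C$, so its order is at most $c$.

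The left side has order at most $N+c$. By Lemma \ref{Inj} the reduced form of $B$ has order at most $N+c-2$. The part of degree $N+c$ of the right side is thus a multiple of $q(\xi+\eta)$ on $\N^2$, and it vanishes at $\eta=\tau\xi$. We conclude that
\[
\sigma_C(\xi,\tau\xi)\;\sigma(\xi)\;\big(1+\tau^N-(1+\tau)^N\big)=0\qquad\text{on }\N\times\mathbb C .
\]
At a point of $O$ where $\sigma\neq0$, none of the three factors vanishes identically. This contradicts the irreducibility of $\N\times\mathbb C$.
\end{proof}

Symmetries of order one may still form an infinite dimensional space, so Theorem \ref{NoHigher} does not by itself prevent separation. A second argument is needed.

\begin{pro}[Symmetries miss some variations]\label{Few}
There is an integer $k$, depending only on $n$, with the following property. Let $\phi\in\E$ be an interacting point. Then the $k$-jets of the series $Q(\phi)$, where $Q$ ranges over all symmetries defined near $\phi$, form a proper subspace of the $k$-jets of formal solutions of $Pw=0$.
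\end{pro}

\begin{proof}
Let $Q$ be such a symmetry and $w=Q(\phi)$. By Theorem \ref{NoHigher} and Lemma \ref{Alt}, the operator $A=Q_1-\Gamma(\cdot,Q)$ has the form $K\cdot\partial+a$. From $PQ_1\approx-G_2(Q,\cdot)$ and $P\Gamma\approx C-G_2$ we get $PA+C(\cdot,w)\approx0$. Since $C(\cdot,w)$ has order at most two,
\begin{equation}\label{first}
PA+C(\cdot,w)=A'P,\qquad A'=K\cdot\partial+a' .
\end{equation}
Along $\phi$ the coefficients $K,a,a'$ are formal power series that depend linearly on $Q$.

Put the base point at $x=0$ and give $x^\alpha\partial^\beta$ the weight $|\alpha|-|\beta|$. The part of lowest weight of $P$ is the constant coefficient operator $P_0=q(\partial)$. Let $\mathcal H_k$ be the space of homogeneous polynomials of degree $k$ annihilated by $P_0$. Every $w_k\in\mathcal H_k$ is the leading term of a formal solution of $Pw=0$, namely the one with the same Cauchy data.

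The parts of weight at most one of $(A,A')$ lie in a space of finite dimension $e_n$, which depends only on $n$. Fix $k\geq5$ with $2(k-3)+1>e_n$, and suppose that the conclusion fails for this $k$. Then there is a subspace $\mathcal H'\subset\mathcal H_k$ of codimension at most $e_n$ such that each $w_k\in\mathcal H'$ is the leading term of a $w=Q(\phi)$ for which $(A,A')$ has no part of weight at most one.

Let $(K,a,a')$ now be homogeneous of weight $j$, so that $K$ has degree $j+1$ and $a,a'$ have degree $j$. Then
\[
e^{-\xi\cdot x}(P_0A-A'P_0)e^{\xi\cdot x}
=\big(P_0+2h(\xi,\partial)\big)(K\cdot\xi+a)-q(\xi)(a'-a)=:\mathcal S(K,a,a').
\]
We claim that $\mathcal S$ is injective for $j\geq2$. If $\mathcal S=0$, the terms quadratic in $\xi$ say that $K$ is a conformal Killing field of a flat metric. For $n\geq3$ such fields have degree at most two, so $K=0$ and $a'=a$. The terms linear in $\xi$ then say that $a$ is constant, so $a=0$.

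For $w_k\in\mathcal H'$, the operator $C(\cdot,w)$ has weight at least $k-c$. By the claim and (\ref{first}), $(A,A')$ has no part of weight less than $k-c+2$. Its part of that weight satisfies
\begin{equation}\label{graded}
\mathcal S(K,a,a')+\sigma_C(\xi,\partial)\,w_k=0 .
\end{equation}
Applying $P_0$ gives $\mathcal S(P_0K,P_0a,P_0a')=0$ in weight $k-c\geq2$. So $P_0$ annihilates $K$, $a$ and $a'$.

Equation (\ref{graded}) is a polynomial identity in $\xi$. We may therefore replace each monomial $\xi^\alpha$ by the operator $\tau^{|\alpha|}\partial^\alpha$, acting on its coefficient. This turns $\mathcal S$ into
\[
(1+2\tau)P_0(\tau\,\partial\cdot K+a)-\tau^2P_0(a'-a)=0 .
\]
Hence $\varpi(\partial)$ annihilates $\mathcal H'$, where $\varpi(\eta)=\sigma_C(\tau\eta,\eta)$. By (\ref{coll}) and the symmetry of $C$ we can choose a real $\tau$ for which $q$ does not divide $\varpi$.

The space $\mathcal H_k$ is dual to the part of degree $k$ of the integral domain $\R[\eta]/(q)$. The map $\varpi(\partial):\mathcal H_k\to\mathcal H_{k-c}$ is the transpose of multiplication by $\varpi$, so it is onto. Its kernel has codimension $\dim\mathcal H_{k-c}\geq2(k-c)+1>e_n$. Such a kernel cannot contain $\mathcal H'$.
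\end{proof}

\section{Separation on closed Cauchy surfaces}\label{ClosedSec}

Let $M=S\times\R$, with $S$ closed and connected, and let $U=S\times[0,1]$. We consider solutions along which $h$ is Lorentzian and the leaves are spacelike. We use the standard theory of quasilinear wave equations \cite[Chapter VI]{HorN}. The Cauchy problem for $P$ on any leaf is well posed. A solution extends to a slightly larger slab and depends smoothly on its Cauchy data, so every variation is tangent to a curve of solutions.

The form $\omega_S$ is nondegenerate, so no nonzero variation is gauge. By Lemma \ref{Char} and \cite[Theorem 3]{DZ}, every conserved current is then a Hamiltonian observable current. In this section observables are taken on closed hypersurfaces. Each of them is a multiple of the observable $f_S$ on a leaf.

\begin{tma}\label{Closed}
Let $L$ be a regular first order scalar Lagrangian in $n\geq3$ dimensions, and let $\phi$ be a solution as above.
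\begin{enumerate}
\item[(a)] If all points of $j\phi(U)$ are free, observables detect every nonzero variation of $\phi$, and they separate all solutions in a neighborhood of $\phi$.
\item[(b)] If $j\phi(U)$ contains an interacting point, there is an infinite dimensional space of variations of $\phi$ that no observable detects. There is also a variation that is not the value at $\phi$ of any symmetry.
\item[(c)] The following are equivalent:
\begin{enumerate}
\item[(i)] the field equation is linearizable by a point transformation along $\phi$;
\item[(ii)] on some slab containing $U$ in its interior, observables detect every nonzero variation of every solution close to $\phi$.
\end{enumerate}
\end{enumerate}
\end{tma}

\begin{proof}
(a) Extend $\phi$ to a slightly larger slab on which its jets are still free. By Proposition \ref{Lin} there are coordinates $(X,\hat u)$ near the graph in which the equation reads $\hat P\hat u=0$. Here $\hat P$ is the self-adjoint Jacobi operator of the transformed Lagrangian at $\hat u=0$. For each solution $w$ of $\hat Pw=0$, Green's formula gives a current $F^w$ with $\dhh F^w=w\hat P\hat u$.

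Pull $F^w$ back to the original coordinates and take its horizontal part. This is an observable current defined near $j\phi(U)$. Its observable at a nearby solution $\phi'$ is the symplectic product of $w$ with the transformed solution $\hat\phi'$. As $w$ varies, these linear functions determine the Cauchy data of $\hat\phi'$. This proves both assertions.

(b) Let $W$ be a small open set in the interior of $U$ over which $j\phi$ is interacting. Let $\mathcal W$ be the vector space of the functions $Q(\phi)$, for all symmetries $Q$ defined near $j\phi(U)$. With $k$ as in Proposition \ref{Few}, the dimension of $j^k_x\mathcal W$ is a bounded, lower semicontinuous function of $x\in W$. So it is constant on a nonempty open set $W'\subset W$, and there these spaces form a smooth vector bundle.

Fix $x_1\in W'$. Every $k$-jet of a formal solution at $x_1$ is attained by a variation, as one sees by solving the Cauchy problem on the leaf through $x_1$. By Proposition \ref{Few} there is a variation $w_0$ with $j^k_{x_1}w_0\notin j^k_{x_1}\mathcal W$. This proves the second assertion.

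A suitable section of the annihilator bundle is a differential operator $\Lambda$ on $W'$ with $\Lambda\mathcal W=0$ and $\Lambda w_0\neq0$. Choose a test form $\chi$ supported in $W'$ with $\int\chi\,\Lambda w_0\neq0$, and put $\rho=\Lambda^\ast\chi$. Let $u$ solve $Pu=\rho$ and vanish near $S\times\{0\}$. Let $v$ be the variation that equals $u$ near $S\times\{1\}$. For any observable current defined near $j\phi(U)$, equation (\ref{lin}) gives
\[
df_S(v)=\int_{S\times\{1\}}F_1u=\int_UQ(\phi)\,\rho=\int\chi\,\Lambda Q(\phi)=0 .
\]
If $v$ were zero, $u$ would vanish near both ends of $U$. Then $\int w_0\rho=\int u\,Pw_0=0$, contrary to the choice of $\chi$. So $v\neq0$.

The support of $v$ lies in the union of the causal future and past of $W$. Taking small sets $W$ around distinct points of one leaf, we obtain arbitrarily many such $v$ with disjointly supported Cauchy data.

(c) By Proposition \ref{Lin}, (i) says that all points of $j\phi(U)$ are free. This persists for nearby solutions on a slightly larger slab, so (a) gives (ii).

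If some point of $j\phi(U)$ is not free, Lemma \ref{Alt} gives interacting points converging to it. By Borel's lemma they are realized by Cauchy data, on the leaves through their base points, whose differences from the data of $\phi$ tend to zero in $C^\infty$. The corresponding solutions converge to $\phi$ on the larger slab, and (b) applies to them. So (ii) fails.
\end{proof}

\begin{remark}[The assumption in the original separation theorem]
The theorem of \cite{DZ} is conditional, and Theorem \ref{Closed} identifies its range for scalar fields. In case (a) the assumption holds, since the Hamiltonian vector fields of the currents $F^w$ induce all variations. In case (b) it fails, however high the order of the vector fields and however small their domains.
\end{remark}

\section{Observable currents separate solutions in domains with boundary}\label{BdrySec}

We return to fields of any type, and allow all hypersurfaces with $\partial\Sigma\subset\partial U$. Gauge vector fields are now subject to Condition (2) on all of $\partial U$.

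\begin{lma}[Boundary jets are observable]\label{Jets}
For every horizontal $(n-2)$-form $\nu$, the current $F=\dhh\nu$ is a Hamiltonian observable current. If the jets of two solutions differ at a point of $\partial U$, the observable of such a current on a small disc separates them. If the jet of a variation is nonzero at a point of $\partial U$, such an observable detects it.
\end{lma}

\begin{proof}
The current is conserved. For gauge $X$ we have $\mathscr L_{jX}F=\dhh\mathscr L_{jX}\nu$, and $\mathscr L_{jX}\nu$ vanishes over $\partial U$ by Condition (2). It is Hamiltonian with $V=0$ and $\sigma^F=-\dvv\nu$, for which $\dvv\sigma^F=0$.

By continuity we may assume that the point lies on a smooth face of $\partial U$. Choose a function $a$ on a finite jet bundle such that $a(j\phi_1)-a(j\phi_2)>0$ near the point. Let $\Sigma$ be a small disc whose boundary is a sphere in that part of the face. Let $\beta$ be an $(n-2)$-form on $M$ that restricts to a volume form on $\partial\Sigma$, and take $\nu=a\beta$. Then
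\[
f_\Sigma[\phi_1]-f_\Sigma[\phi_2]=\int_{\partial\Sigma}\big(a(j\phi_1)-a(j\phi_2)\big)\beta\neq0 .
\]
For a variation $w$, choose $a$ with $da(jw)>0$ near the point.
\end{proof}

These currents have zero Hamiltonian vector field, so arguments based on the bracket do not see them. Their observables are nevertheless nonconstant. We say that $\Sigma$ \emph{splits} $U$ if it is homologous to a chain in $\partial U$. This includes every hypersurface that divides $U$ into two subdomains.

\begin{tma}\label{General}
Consider any first order Lagrangian on any domain $U$. Let $w$ be a variation that no Hamiltonian observable current detects. Then $jw$ vanishes on $\partial U$, and $\omega_\Sigma(v,w)=0$ for every variation $v$ and every $\Sigma$ that splits $U$.
\end{tma}

\begin{proof}
The first assertion is Lemma \ref{Jets}. The form obtained by evaluating $\Omega_L$ on $v$ and $w$ is closed on $U$, and by the first assertion it vanishes on $\partial U$. The second assertion follows from Stokes' theorem.
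\end{proof}

Thus $w$ satisfies Condition (2) and the integrated form of Condition (1). The integrated form is the one used in the proof of the separation theorem of \cite{DZ}. For specific theories we can go further, and produce a gauge transformation between solutions that need not be close to each other.

Let $M=\R\times S$ be a connected globally hyperbolic spacetime whose time function $t$ has timelike gradient and Cauchy level sets. Put $t_1=\max_Ut$. We call $U$ \emph{swept} if there is a vector field $\Xi$ on $\{t<t_1\}$ such that $\Xi t=1$, its integral curves exist for all $t<t_1$, and its forward flow maps $U\cap\{t<t_1\}$ into itself. We do not require $\Xi$ to be timelike. Cylinders are swept by $\partial_t$. Every convex body in Minkowski space is swept by $\Xi=(x_1-x)/(t_1-t)$, where $x_1\in U$ is a point with $t=t_1$.

Consider a connection $A$ on a trivial bundle with compact matrix structure group, and a Higgs field $\psi$ in a unitary representation with a smooth invariant potential. Their equations have the form
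\begin{equation}\label{YMH}
D_A^\ast F_A=J(\psi,D_A\psi),\qquad D_A^\ast D_A\psi=I(\psi),
\end{equation}
with $J$ bilinear and $I$ smooth.

\begin{tma}[Yang--Mills--Higgs fields]\label{YM}
Let $\phi_i=(A_i,\psi_i)$, $i=1,2$, be solutions on $U$ on which all observables of Lemma \ref{Jets} agree. Suppose that $U$ is swept, or that $\phi_1$ extends to a solution on a swept domain containing $U$. Then $\phi_1=\gamma\cdot\phi_2$ for a smooth gauge transformation $\gamma$ that leaves the jet of $\phi_2$ along $\partial U$ unchanged.
\end{tma}

\begin{proof}
By Lemma \ref{Jets} the two solutions have the same infinite jet along $\partial U$. Under the second hypothesis we extend $\phi_2$ by $\phi_1$ to the larger domain. So we may assume that $U$ is swept.

Extend $\phi_1$ smoothly to $M$, not necessarily as a solution, and extend $\phi_2$ by $\phi_1$. On $\{t<t_1\}$ solve the ordinary differential equation
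\[
\Xi\gamma=\gamma A_2(\Xi)-A_1(\Xi)\gamma,\qquad \gamma=1\text{ for }t<\min\nolimits_Ut .
\]
The backward trajectory of a point outside $U$ never meets $U$, so $\gamma=1$ outside $U$. Hence $\gamma\cdot\phi_2$ equals $\phi_1$ outside $U$, both fields solve (\ref{YMH}) inside $U$, and $\iota_\Xi(\gamma\cdot A_2-A_1)=0$. Lemma \ref{Energy} in the appendix gives $\gamma\cdot\phi_2=\phi_1$ on $\{t<t_1\}$.

In particular $d\gamma=\gamma A_2-A_1\gamma$ there. The coefficients of this linear equation are smooth on $M$, so $\gamma$ extends smoothly to $t=t_1$. The last assertion holds because $\phi_1$ and $\phi_2$ have the same boundary jets.
\end{proof}

When there is no gauge field the transformation $\gamma$ is not needed, and the proof applies to every compact domain.

\begin{tma}[Vacuum gravity]\label{GR}
Let $(M,g_1)$ be a vacuum spacetime as above, and let $M\setminus U$ be connected. Let $g_2$ be a vacuum metric on $U$ for which $dt$ is timelike. If all observables of Lemma \ref{Jets} agree on $g_1$ and $g_2$, then $g_2=\Psi^\ast g_1$ for a diffeomorphism $\Psi$ of $U$ that agrees with the identity to infinite order along $\partial U$.
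\end{tma}

\begin{proof}
By Lemma \ref{Jets}, extending $g_2$ by $g_1$ gives a smooth vacuum metric on $M$. We first show that the level sets of $t$ are Cauchy for $g_2$. The function $t$ is strictly monotone along $g_2$-causal curves. Suppose that it is bounded along one end of an inextendible causal curve. On a compact neighborhood of $U$, causal curves parametrized by $t$ have bounded speed. If the end returned to $U$ indefinitely, it would therefore have an endpoint. Otherwise it is eventually an inextendible $g_1$-causal curve with $t$ bounded. Both are impossible.

So $(M,g_1)$ and $(M,g_2)$ are globally hyperbolic developments of the same data on a level set below $U$. By the theorem of Choquet-Bruhat and Geroch \cite{CBG}, they have isometric open embeddings $\iota_1,\iota_2$ into one maximal development, which preserve time orientation and agree on that level set. Their differentials then agree there too. An isometry of a connected manifold is determined by its first jet at a point, so $\iota_1=\iota_2$ on $M\setminus U$. By continuity they agree to infinite order on $\partial U$.

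The image under $\iota_2$ of the interior of $U$ misses $\iota_2(\partial U)=\iota_1(\partial U)$, which is the boundary of the compact set $\iota_1(U)$. So each component of the interior is mapped either into $\iota_1(U)$ or into its complement. Points of such a component close to $\partial U$ are mapped into $\iota_1(M)$. They are not mapped into $\iota_1(M\setminus U)=\iota_2(M\setminus U)$, so the first alternative holds. Thus $\iota_2(U)\subset\iota_1(U)$, and equality holds by symmetry. Take $\Psi=\iota_1^{-1}\circ\iota_2$.
\end{proof}

\begin{remark}[What is not covered]
The transformations $\gamma$ and $\Psi$ need not be connected to the identity. We do not prove the global form of the conjecture for arbitrary Lagrangians, or for arbitrary domains in gauge theories. Theorem \ref{Closed} concerns one scalar field, and it says nothing about the non-local currents of \cite{Zap}.
\end{remark}

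\section{Example: self-interacting scalar fields}\label{Ex}

Fix a Lorentzian metric $g$. First let $L=\mathcal L(x,u,s)$, where $s=\frac12g^{\mu\nu}p_\mu p_\nu$, and suppose that $\mathcal L_{ss}\neq0$. This includes the Born--Infeld scalar field. We claim that no regular point is free. Here
\[
a(\xi,\xi,\xi)=g(p,\xi)\big(3\mathcal L_{ss}\,g(\xi,\xi)+\mathcal L_{sss}\,g(p,\xi)^2\big).
\]
The free set is open, so it is enough to consider $p\neq0$. Since $q$ is irreducible, (\ref{cubic}) forces $l^\mu=\theta\,g^{\mu\nu}p_\nu$ with $\theta\neq0$. Then $\partial l/\partial p$ has rank at least $n-1\geq2$, which contradicts (\ref{ric}). So all symmetries of these theories have order at most one, and separation on closed Cauchy surfaces fails near every solution.

Next consider $\Box u=V'(u)$. Here $\Gamma=0$ and $C(v,w)=-V'''(u)\,vw$, so every point with $V'''(u)\neq0$ is interacting. Near such a point, (\ref{key}) holds with $N\leq1$, $c=0$ and $B=Q_2$. Lemma \ref{Inj} gives $Q_2=0$, so
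\[
Q=K^\mu(x)p_\mu+a(x)u+b(x).
\]
Equation (\ref{first}) says that $K$ is a conformal Killing field. If $K=0$, it gives $da=0$ and then $V'''Q=0$. So over a connected set where $V'''(\phi)\neq0$, the symmetries form a space of dimension at most $d_n=(n+1)(n+2)/2$. This agrees with the flat space results of \cite{Mesh,BGG}.

We now take the cylinder $U=\{|\mathbf x|\leq R,\ |t|\leq T/2\}$ in Minkowski space and use only its leaves $\Sigma_t$. Both mechanisms of this article are present.

\begin{tma}[Sharp threshold]\label{Cyl}
Consider $\Box u=V'(u)$ on this cylinder, with $n\geq3$.
\begin{enumerate}
\item[(a)] If $T\geq2R$, the observables $f_{\Sigma_t}$ separate all solutions.
\item[(b)] Let $T<2R$, and suppose that $V'''(\phi)\neq0$ at a point with $t=0$ and $|\mathbf x|<R-T/2$. Then arbitrarily close to $\phi$ there is a curve of solutions, with nowhere vanishing tangent, along which every observable $f_{\Sigma_t}$ is locally constant wherever it is defined.
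\end{enumerate}
\end{tma}

\begin{proof}
(a) Suppose that all these observables agree on $\phi_1$ and $\phi_2$. Using bump forms $\beta$ on $\partial\Sigma_t$ in the proof of Lemma \ref{Jets}, we see that the two solutions have the same jets on $|\mathbf x|=R$. Their difference $u$, extended by zero to $|\mathbf x|>R$, solves $\Box u=m\,u$ with $m$ bounded.

The rest is a classical unique continuation argument (cf.\ \cite[Section 3.4]{Isa}). For $0<\theta<1$, the positive level sets of $\varrho=|\mathbf x|^2-\theta t^2$ are noncharacteristic, and $\varrho$ is strictly convex along null lines. So they are strongly pseudoconvex. By H\"ormander's theorem \cite[Theorem 28.3.4]{Hor}, a solution that vanishes on the side of larger $\varrho$ near a point of such a level set vanishes near that point.

Given $0<s<R^2$, take $\theta>1-s/R^2$. On $\{\varrho\geq s,\ |\mathbf x|\leq R\}$ we have $t^2\leq(R^2-s)/\theta<T^2/4$, so this is a compact subset of $\{|t|<T/2\}$. If the support of $u$ met it, a maximum point of $\varrho$ on the intersection would contradict H\"ormander's theorem. So $u$ vanishes near $\{t=0,\ |\mathbf x|^2>s\}$. Letting $s\to0$ shows that $u$ has zero Cauchy data, and hence $u=0$.

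(b) Let $W$ be a small spacetime ball around the given point, with $V'''(\phi)\neq0$ on $\overline W$. Perturb the Cauchy data of $\phi$ at $t=0$ by linear combinations of $d_n+1$ independent data supported in $W$. This gives solutions $\phi_\lambda$ for small $\lambda\in\R^{d_n+1}$. By finite propagation speed they equal $\phi$ near $|\mathbf x|=R$.

Let $\mathfrak s_\lambda$ be the space of germs of symmetries along $j\phi_\lambda(\overline W)$. Its dimension is at most $d_n$, and it injects into $\mathfrak s_{\lambda'}$ for $\lambda'$ near $\lambda$. Near a value of $\lambda$ where the dimension is maximal, these spaces are therefore all identified with one space $\mathfrak s$.

Let $v$ be a derivative of $\phi_\lambda$ with respect to $\lambda$. Let $\chi(t)$ pass from $0$ to $1$ in an interval around $t=0$ so short that $P(\chi v)$ is supported in $W$. Since $v$ vanishes near $|\mathbf x|=R$, equation (\ref{lin}) shows that for every observable current and every leaf
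\[
df_{\Sigma_t}(v)=\int_WQ(\phi_\lambda)\,P(\chi v),\qquad\text{with }Q\in\mathfrak s .
\]
All these differentials thus lie in the span of at most $d_n$ fixed one-forms on an open subset of $\R^{d_n+1}$. On a smaller open set the span has constant rank, and it is annihilated by a nowhere vanishing vector field. An integral curve of that field is the required curve.
\end{proof}

The proof of (b) applies without change on closed Cauchy surfaces, near any solution for which $V'''(\phi)$ is not identically zero. For the quartic potential on $\R\times\mathbb T^3$, for instance, there are whole curves of distinct solutions that no observable on a closed hypersurface can tell apart.

\section*{Appendix: Two auxiliary facts}

\begin{proof}[Proof of Lemma \ref{Char}]
Near $j\phi(U)$ the current lives on a finite jet bundle. Locally, $x$, the internal derivatives and the functions $D_IG$ are coordinates. Since $\dhh F$ vanishes on $\E$, Hadamard's lemma and a partition of unity give $\dhh F=\Delta(G)$ for a total differential operator $\Delta$. Integration by parts gives $\Delta(G)=QG+\dhh F'$, with $F'$ linear in the $D_IG$. We replace $F$ by $F-F'$.

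The Euler operator annihilates the exact form $QG$. On $\E$ this reads $P^\ast Q=0$, and $P^\ast=P$, so $Q$ is a symmetry. By the variational formula $\mathscr L_{jQ}L$ is horizontally exact, and $F$ is, up to sign, a Noether current of $Q$. Linearizing $\dhh F=QG$ at $\phi$, where $G=0$, gives (\ref{lin}).
\end{proof}

The next lemma is the usual uniqueness argument in temporal gauge (cf.\ \cite{EM}), adapted to a vector field that need not be timelike.

\begin{lma}\label{Energy}
Let $(A_i,\psi_i)$, $i=1,2$, be smooth fields on $\{t<t_1\}$ that agree outside $U$ and solve (\ref{YMH}) in $U$. If $\iota_\Xi(A_2-A_1)=0$, where $\Xi t=1$, then they are equal.
\end{lma}

\begin{proof}
Put
\[
\alpha=A_2-A_1,\quad \beta=F_{A_2}-F_{A_1},\quad \chi=\psi_2-\psi_1,\quad \pi=D_{A_2}\psi_2-D_{A_1}\psi_1 .
\]
Let $e=|\alpha|^2+|\beta|^2+|\chi|^2+|\pi|^2$, using an auxiliary Riemannian metric, and write $D=D_{A_1}$. We work on $\{t\leq t_1-\epsilon\}$, where $e$ has compact support.

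Subtracting the field equations and the identities $D_AF_A=0$ and $D_AD_A\psi=F_A\psi$, we find that $D\beta$, $D^\ast\beta$, $D\pi$ and $D^\ast\pi$ are $O(e^{1/2})$. By their definitions, $D\alpha$ and $D\chi$ are also $O(e^{1/2})$. Since $\iota_\Xi\alpha=0$, contraction with $\Xi$ shows that the covariant derivatives of $\alpha$ and $\chi$ along $\Xi$ are $O(e^{1/2})$.

Let $\mathsf T$ be the sum of the stress tensors of the forms $\beta$ and $\pi$. Its divergence is $O(e)$, and its energy density is positive definite in $(\beta,\pi)$. Let $\mathcal J$ be its energy current relative to the leaves, plus the vector field $(|\alpha|^2+|\chi|^2)\,\Xi$. Then $\operatorname{div}\mathcal J=O(e)$, and $dt(\mathcal J)$ is bounded below by a positive multiple of $e$. The flux of $\mathcal J$ through the leaves vanishes below $U$. By Gronwall's inequality it vanishes for all $t\leq t_1-\epsilon$, so $e=0$ there.
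\end{proof}

\end{document}
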